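\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\varOmega}
\newcommand{\Omb}{\overline{\varOmega}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dacorogna-Moser theorem with control of support]
{A direct proof of the Dacorogna-Moser theorem with control of support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35F30}
\keywords{Prescribed Jacobian PDE, control of support, optimal regularity,
flow method}

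\begin{abstract}
Let $f$ be a positive $C^{r,\alpha}$ function of mean $1$ on a bounded connected
open set $\Om\subset\R^n$, with $\supp(f-1)\subset\Om$. We obtain a
$C^{r+1,\alpha}$ diffeomorphism $\varphi$ with $\det\nabla\varphi=f$ and
$\supp(\varphi-\id)\subset\Om$ from the flow of one explicit vector field. The
classical Dacorogna-Moser theorem, where $f$ need not equal $1$ near the
boundary, is then deduced from this case, for $C^{r+1,\alpha}$ domains. No
elliptic theory and no contraction argument for the Jacobian equation are used.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Dacorogna and Moser \cite{DM} proved that a positive H\"older function of mean
$1$ on a regular domain is the Jacobian determinant of a diffeomorphism that
fixes the boundary pointwise and has one more derivative than the function.
Teixeira \cite{TE} and Kneuss \cite{KN} showed that the diffeomorphism can be
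taken to be the identity near the boundary if the function equals $1$ there.
This is the form needed to correct the volume distortion of a map in one region
without altering the map elsewhere. We give an elementary and self-contained
proof of both facts.

\begin{thm}\label{main}
Let $r\ge0$ be an integer, $0<\alpha<1$, and let $\Om\subset\R^n$ be bounded,
connected and open. Let $f\in C^{r,\alpha}(\Omb)$ be positive on $\Omb$, with
$\int_\Om f=\meas\Om$. In each of the following two cases there is
$\varphi\in\Diff^{r+1,\alpha}(\Omb,\Omb)$ such that
\[
\begin{cases}
\det\nabla\varphi=f&\text{in }\Omb,\\
\varphi=\id&\text{on }\partial\Om.
\end{cases}
\]
\begin{enumerate}
\item[(a)] $\supp(f-1)\subset\Om$, with no condition on $\partial\Om$. In this
case $\supp(\varphi-\id)\subset\Om$. More precisely, if
$\dist(\supp(f-1),\partial\Om)\ge d>0$, then $\varphi=\id$ in a neighbourhood
$V_d$ of $\partial\Om$ in $\Omb$ that depends only on $\Om$ and $d$.
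\item[(b)] $\Om$ is of class $C^{r+1,\alpha}$, with no condition on
$\supp(f-1)$.
\end{enumerate}
\end{thm}

This contains the main theorem of \cite{TE} and its uniform version (Theorems 1
and 7 there). In that paper, case (b) is stated for $C^{r+2,\alpha}$ domains.

\subsection{Earlier solutions.}
In \cite{TE}, case (b) is quoted from \cite{DM,CDK}, and case (a) is reached in
several stages. The equation $\dv u=f-1$ is solved with gain of a derivative by
Schauder theory. Following Avila \cite{AV} and Matheus, $u$ is made to vanish in
a collar by a Poincar\'e lemma with optimal regularity. A contraction argument
then treats small $f-1$, a measure correction and Moser's flow remove the
smallness condition, and an exhaustion by smooth domains removes the regularity
of $\Om$. Versions of (a) for two volume forms are in \cite{KN,TE2}. A proof of
(b) for uniformly convex $C^{r+2,\alpha}$ domains, through the Monge-Amp\`ere
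equation, is in \cite{CD}.

The closest antecedent of our method is the work of Rivi\`ere and Ye
\cite[Section 3]{RY} (see also the account in \cite{CP}). The idea of running
Moser's flow \cite{MO} along mollifications of $f$, instead of along a segment,
is theirs. The heat equation plays a similar role in \cite{ASV}, and related
smoothing arguments for symplectic forms appear in \cite{DK}.

\subsection{Outline of the present solution.}
Mollifications of $C^{r,\alpha}$ functions at scale $t$ obey derivative bounds
that survive algebraic operations and the passage to a flow. Integrating such
bounds in $t$ gains exactly one derivative (Section 3). In Section 4 we join $f$
to $1$ by a path of densities whose velocity field obeys these bounds and has
compact support. This proves (a), with no smallness condition and with the
divergence equation solved only for a smooth right-hand side.

The order of the two cases is the reverse of that in \cite{TE}: we deduce (b)
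from (a). Near a flat piece of boundary, a compactly supported solution is
corrected by an explicit formula (Section 5). It combines two classical devices,
mollification at a scale proportional to the distance to the boundary and
integration along the normal. A reader who is content to quote (b) may omit this
part.

\subsection{Limitations.}
The neighbourhood $V_d$ is uniform in $f$, but we do not prove norm estimates
for $\varphi-\id$ that are uniform in $d$, a question raised in \cite{TE}. The
papers \cite{RY,ASV,DK,KN} are known to us only in outline, and we claim no
priority for estimates of the kind proved in Section 3. The contribution of this
note is the short route from them to the whole of Theorem \ref{main}.

\section{\textbf{Notation and conventions}}

The numbers $r$ and $\alpha$ are fixed. A function is $C^{k,\alpha}$ on a closed
set if its derivatives up to order $k$ are bounded and continuous up to the
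boundary, and those of order $k$ are $\alpha$-H\"older. A bijection $\varphi$
belongs to $\Diff^{k,\alpha}$ if $\varphi-\id$ and $\varphi^{-1}-\id$ are
$C^{k,\alpha}$ and $\det\nabla\varphi>0$. We write $x=(x',x_n)$ and
\[
H=\{x_n\ge0\},\qquad Q=(-1,1)^n.
\]
The set $\Om$ is of class $C^{k,\alpha}$ if near each boundary point, in suitable
orthonormal coordinates, it is the region above the graph of a $C^{k,\alpha}$
function. We fix a smooth $\rho\ge0$ supported in the unit ball, with
$\int\rho=1$, and put $\rho_\epsilon(x)=\epsilon^{-n}\rho(x/\epsilon)$. Constants
$C$ may depend on everything except the space and time variables, unless a limit
in a parameter is being taken.

Besides Gronwall's inequality and Liouville's formula, we use two standard facts.
\begin{itemize}
\item On $\R^n$, on $H$ and on the closure of a $C^1$ domain, $C^{k,\alpha}$ is
stable under products, under smooth functions of its members, and under
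composition with $\Diff^{\max(k,1),\alpha}$. If $k\ge1$, the inverse of a $C^1$
diffeomorphism of class $C^{k,\alpha}$, equal to $\id$ outside a compact set, is
of class $C^{k,\alpha}$. See \cite[Chapter 16]{CDK}.
\item (Hadamard) A $C^1$ map $\R^n\to\R^n$ with positive Jacobian that equals
$\id$ outside a compact set is a diffeomorphism. Indeed it is a proper local
diffeomorphism, hence a covering of $\R^n$.
\end{itemize}

If $n=1$ and $\Om=(a,b)$, then $\varphi(x)=a+\int_a^xf$ proves Theorem
\ref{main}. So we assume $n\ge2$.

\section{\textbf{Gain of one derivative}}

For $0<t\le1$ and integers $k\ge0$, let
\[
\omega_k(t)=\max\{1,\,t^{r+\alpha-k}\}.
\]
The exponent is greater than $-1$ for $k\le r+1$ and less than $-1$ for
$k\ge r+2$. It follows directly that
\begin{equation}\label{weights}
\omega_j\,\omega_k\le\omega_{j+k},\qquad
\int_0^1\omega_1<\infty,\qquad
\int_t^1\omega_k\le C\omega_{k-1}(t)\quad(k\ge1).
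\end{equation}

\begin{defn}
A scalar or vector valued family $a_t(x)$, smooth in $(x,t)\in\R^m\times(0,1]$,
is \emph{admissible} if $|\nabla^ka_t|\le C_k\,\omega_k(t)$ for every $k\ge0$.
Here $\nabla$ acts on $x$ only.
\end{defn}

\begin{lem}\label{calc}
\begin{enumerate}
\item Sums and products of admissible families are admissible. So is $1/a_t$, if
$a_t$ is admissible and bounded below by a positive constant.
\item If $h\in C^{r,\alpha}(\R^n)$, $\kappa\in C_c^\infty(\R^n)$ and
$\epsilon>0$, then
\[
a_t(x)=\int\kappa(z)\,h(x-\epsilon tz)\,dz
\]
is admissible.
\item If $a_t$ is admissible, then $A(x,t)=\int_0^ta_\tau(x)\,d\tau$ has
$x$-derivatives up to order $r+1$, and they are bounded and $\alpha$-H\"older on
$\R^m\times[0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For products, use Leibniz's rule and $\omega_j\omega_k\le\omega_{j+k}$. For
$1/a_t$, apply the same rule to $a_t\cdot(1/a_t)=1$ and use induction on $k$.

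(2) Derivatives of order at most $r$ fall on $h$ and are bounded. Any further
$j\ge1$ derivatives can be put on the kernel. As $\int\nabla^j\kappa=0$,
\[
\nabla^{r+j}a_t(x)=(\epsilon t)^{-j}\int\nabla^j\kappa(z)\otimes
\bigl[\nabla^rh(x-\epsilon tz)-\nabla^rh(x)\bigr]\,dz=O(t^{\alpha-j}).
\]

(3) Let $k\le r+1$. Then $|\nabla^ka_\tau|\le C\tau^{\alpha-1}$ and
$|\nabla^{k+1}a_\tau|\le C\tau^{\alpha-2}$. The first bound lets us differentiate
under the integral, and shows that $\nabla^kA$ is bounded and $\alpha$-H\"older
in $t$. With $\delta=|x-y|$, the two bounds together give
\[
|\nabla^kA(x,t)-\nabla^kA(y,t)|
\le C\int_0^\delta\tau^{\alpha-1}d\tau
+C\delta\int_\delta^\infty\tau^{\alpha-2}d\tau\le C\delta^\alpha.\qedhere
\]
\end{proof}

In the next lemma the flow starts at $t=1$ and runs backwards, so it is smooth
for all $t>0$.

\begin{lem}\label{flow}
Let $v_t$ be an admissible vector field on $\R^n$ that vanishes outside a fixed
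compact set $K'$. Define $\Psi_t$, for $0<t\le1$, by
\[
\partial_t\Psi_t=v_t\circ\Psi_t,\qquad\Psi_1=\id.
\]
As $t\to0$, $\Psi_t$ converges in $C^1$ to a map $\Psi_0$, and $\Psi_0-\id$ is of
class $C^{r+1,\alpha}$ and supported in $K'$.
\end{lem}

\begin{proof}
We show by induction on $k\ge1$ that $|\nabla^k\Psi_t|\le C\omega_{k-1}(t)$. By
the chain rule, $\nabla^k(v_t\circ\Psi_t)$ is $\nabla v_t(\Psi_t)\nabla^k\Psi_t$
plus a finite sum, empty if $k=1$, of terms
\[
\nabla^jv_t(\Psi_t)\bigl[\nabla^{k_1}\Psi_t,\dots,\nabla^{k_j}\Psi_t\bigr],
\qquad j\ge2,\quad k_i\ge1,\quad k_1+\dots+k_j=k.
\]
Each $k_i$ is less than $k$, so such a term is bounded by
$C\omega_j\,\omega_{k_1-1}\cdots\omega_{k_j-1}\le C\omega_k$. Hence
\begin{equation}\label{gron}
|\partial_t\nabla^k\Psi_t|=|\nabla^k(v_t\circ\Psi_t)|
\le C\omega_1|\nabla^k\Psi_t|+C\omega_k.
\end{equation}
Gronwall's inequality on $[t,1]$ and \eqref{weights} complete the induction:
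\[
|\nabla^k\Psi_t|\le C\Bigl(1+\int_t^1\omega_k\Bigr)
\exp\Bigl(C\int_0^1\omega_1\Bigr)\le C\omega_{k-1}(t).
\]
Inserting this in \eqref{gron}, we see that the bounded family $v_t\circ\Psi_t$
is admissible. Now apply Lemma \ref{calc}(3) to
$\Psi_t=\id-\int_t^1v_\tau\circ\Psi_\tau\,d\tau$. Points outside $K'$ do not
move.
\end{proof}

\section{\textbf{Solution when $f-1$ has compact support}}

\begin{thm}\label{compact}
Let $U\subset\R^n$ be connected and open, and let $K\subset U$ be compact. There
is a compact set $K'\subset U$, depending only on $K$ and $U$, with the following
property. If $f\in C^{r,\alpha}(\R^n)$ is positive, $\supp(f-1)\subset K$ and
$\int(f-1)=0$, then there is $\varphi\in\Diff^{r+1,\alpha}(\R^n,\R^n)$ with
\[
\begin{cases}
\det\nabla\varphi=f,\\
\supp(\varphi-\id)\subset K'.
\end{cases}
\]
\end{thm}

\begin{proof}
(A) \emph{The set $K'$.} Cover $K$ by finitely many closed balls contained in
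$U$. Join their centres to a point $y_0\in U$ by polygonal paths in $U$. Let $L$
be the union of the balls and the paths. Fix $\delta>0$ such that
\[
K'=\{x:\dist(x,L)\le\delta\}\subset U.
\]
For $y\in K$, let $\gamma_y:[0,1]\to L$ go straight from $y$ to the centre of the
first ball containing $y$, and then along the chosen path to $y_0$. These paths
have bounded length and depend measurably on $y$.

(B) \emph{A path of densities from $f$ to $1$.} Let $h=f-1$ and
$0<\epsilon\le\delta$. For $0\le t\le1$ put
\[
h_t(x)=\int\rho(z)\,h(x-\epsilon tz)\,dz,\qquad f_t=1+h_t-t\,h_1.
\]
Then $f_0=f$ and $f_1=1$. As $\epsilon\to0$, $h_t\to h$ uniformly in $(x,t)$, so
$f_t$ tends uniformly to $(1-t)f+t\ge\min f>0$. Fix $\epsilon$ so small that
$f_t\ge\frac12\min f$.

(C) \emph{Its velocity field.} Define
\[
p_t(x)=\epsilon\int z\,\rho(z)\,h(x-\epsilon tz)\,dz,\qquad
w(x)=\int_Kh(y)\int_0^1\rho_\epsilon\bigl(x-\gamma_y(s)\bigr)\,
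\gamma_y'(s)\,ds\,dy.
\]
Both vanish outside $K'$, and $w$ is smooth. For $t>0$ we have
$h_t=\rho_{\epsilon t}*h$, and the identity
$\partial_\lambda\rho_\lambda=-\dv(x\rho_\lambda/\lambda)$ gives
$\partial_th_t=-\dv p_t$. In $w$, the divergence of the inner integrand is
$-\partial_s[\rho_\epsilon(x-\gamma_y(s))]$. Since $\int h=0$,
\[
\dv w(x)=\int_Kh(y)\bigl[\rho_\epsilon(x-y)-\rho_\epsilon(x-y_0)\bigr]dy=h_1(x).
\]
This is the usual proof that a compactly supported top-degree form of integral
zero is exact. We conclude that
\begin{equation}\label{cont}
v_t=\frac{p_t+w}{f_t}\qquad\text{satisfies}\qquad
\partial_tf_t+\dv(f_tv_t)=0.
\end{equation}
The field $v_t$ vanishes outside $K'$ and is admissible by Lemma
\ref{calc}(1),(2).

(D) \emph{The diffeomorphism.} Let $\Psi_t$ be the flow in Lemma \ref{flow}. By
Liouville's formula and \eqref{cont},
\[
\partial_t\bigl[f_t(\Psi_t)\det\nabla\Psi_t\bigr]
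=\bigl(\partial_tf_t+\dv(f_tv_t)\bigr)(\Psi_t)\,\det\nabla\Psi_t=0.
\]
The expression in square brackets equals $1$ at $t=1$. Letting $t\to0$ gives
$f(\Psi_0)\det\nabla\Psi_0=1$. By Hadamard's theorem $\Psi_0$ is a
diffeomorphism, and $\varphi=\Psi_0^{-1}$ has the required properties.
\end{proof}

\section{\textbf{Solution near a flat boundary}}

\begin{thm}\label{flat}
Let $f\in C^{r,\alpha}(H)$ be positive, with $\supp(f-1)\subset Q$. There is
$\varphi\in\Diff^{r+1,\alpha}(H,H)$ with $\supp(\varphi-\id)\subset Q$ and
\[
\begin{cases}
\det\nabla\varphi=f&\text{in a neighbourhood of }\partial H,\\
\varphi=\id&\text{on }\partial H.
\end{cases}
\]
\end{thm}

\begin{proof}
(A) \emph{A solution that may move the boundary.} Extend $\log f$ to $x_n<0$ by
the reflection $\sum_{i=1}^{r+1}c_i\log f(x',-ix_n)$, where
$\sum_ic_i(-i)^k=1$ for $0\le k\le r$. This extends $f$ to a positive function in
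$C^{r,\alpha}(\R^n)$, still with $\supp(f-1)\subset Q$. Adding a smooth function
of modulus less than $1$, compactly supported in $\{x_n<-1\}$, we arrange that
$\int(f-1)=0$. Theorem \ref{compact}, applied in $U=Q\cup\{x_n<0\}$, gives
$\psi=\id+u\in\Diff^{r+1,\alpha}(\R^n,\R^n)$ with $\det\nabla\psi=f$ and with $u$
compactly supported in $U$.

(B) \emph{Returning the boundary to its place.} For $0<\epsilon\le1/2$ define the
$C^{r+1,\alpha}$ map
\[
\widetilde\psi(x)=x+\int\rho(z)\,u(x-\epsilon x_nz)\,dz,\qquad x\in\R^n.
\]
It equals $\psi$ on $\partial H$, and
\begin{equation}\label{grad}
\nabla\widetilde\psi(x)=I+\int\rho(z)\,\nabla u(x-\epsilon x_nz)\,
(I-\epsilon\,z\otimes e_n)\,dz.
\end{equation}
If $|x|\le R$ on $\supp u$, then $\widetilde\psi(x)=x$ unless $|x|\le2R$ and
$\dist(x,\supp u)\le2\epsilon R$. By \eqref{grad}, $\widetilde\psi\to\psi$ in
$C^1$ as $\epsilon\to0$. So we can fix $\epsilon$ such that
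$\widetilde\psi-\id$ has compact support in $U$ and
\[
g=\det\nabla\widetilde\psi>0.
\]
By Hadamard's theorem $\widetilde\psi$ is a diffeomorphism. The map
$\theta=\widetilde\psi^{-1}\circ\psi$ fixes $\partial H$ pointwise and equals
$\id$ outside a compact subset of $U$. Hence it restricts to an element of
$\Diff^{r+1,\alpha}(H,H)$ with $\supp(\theta-\id)\subset Q$. Since
$\widetilde\psi\circ\theta=\psi$,
\begin{equation}\label{theta}
(g\circ\theta)\det\nabla\theta=f.
\end{equation}

(C) \emph{Integrating $g$ along the normal.} Regard $t=x_n\in(0,1]$ as time. By
\eqref{grad}, each entry of $\nabla\widetilde\psi(x',t)$ is a constant plus a
finite sum of terms $a_t(x',t)$, with $a_t$ as in Lemma \ref{calc}(2). By Lemma
\ref{calc}(1), $g(x',t)$ is therefore an admissible family on $\R^{n-1}$. Let
\[
m(x',t)=\int_0^t\bigl(g(x',\tau)-1\bigr)\,d\tau.
\]
Its $x'$-derivatives up to order $r+1$ are $\alpha$-H\"older by Lemma
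\ref{calc}(3), and $\partial_tm=g-1$ is $C^{r,\alpha}$. Thus
$m\in C^{r+1,\alpha}(\R^{n-1}\times[0,1])$. Also $|m|\le t\sup|g-1|$.

Take a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on
$[1/2,\infty)$. For $0<\eta\le1$, the function $\chi(t)=\chi_0(t^\eta)$ has the
same properties, and $|t\chi'(t)|\le\eta\sup|\chi_0'|$. Define on $H$
\[
G(x)=\bigl(x',\;x_n+\chi(x_n)\,m(x)\bigr).
\]
For small $\eta$,
\[
\det\nabla G=\partial_nG_n=(1-\chi)+\chi g+\chi'm\ge\tfrac12\min g>0.
\]
So $G$ maps each vertical half-line increasingly onto itself, and
$G\in\Diff^{r+1,\alpha}(H,H)$. It fixes $\partial H$ pointwise, and
$\det\nabla G=g$ near $\partial H$. Since $g=1$ in $H$ outside a compact subset
of $Q$, we have $\supp(G-\id)\subset Q$. By \eqref{theta},
$\varphi=G\circ\theta$ has the required properties.
\end{proof}

\section{\textbf{The main result}}

\begin{proof}[Proof of Theorem \ref{main}]
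(A) \emph{Case} (a). Let $K'$ be given by Theorem \ref{compact} for
\[
U=\Om,\qquad K=\{x\in\Om:\dist(x,\partial\Om)\ge d\},
\]
and put $V_d=\Omb\setminus K'$. Extend $f$ by $1$ to $\R^n$. Theorem
\ref{compact} gives a solution that equals $\id$ outside $K'\subset\Om$. It
therefore maps $\Omb$ onto itself and equals $\id$ in $V_d$.

(B) \emph{Boundary charts for case} (b). Near a boundary point, taken as the
origin, write $\Om=\{y_n>\beta(y')\}$ with $\beta\in C^{r+1,\alpha}$. For large
$\lambda$, the map
\[
\varLambda(y)=\lambda\,\bigl(y',\,y_n-\beta(y')\bigr)
\]
is a $C^{r+1,\alpha}$ diffeomorphism of a neighbourhood $W$ of that point onto
$Q$, taking $W\cap\Omb$ onto $Q\cap H$. Its Jacobian is constant, so
$\det\nabla(\varLambda^{-1}\circ\varphi\circ\varLambda)
=(\det\nabla\varphi)\circ\varLambda$. Hence Theorem \ref{flat} holds with $\Omb$
and $W$ in place of $H$ and $Q$, the solution being extended by $\id$ outside
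$W$.

Cover $\partial\Om$ by such neighbourhoods $W_1,\dots,W_N$. Choose
$\xi_j\in C_c^\infty(W_j)$ so that near each boundary point some $\xi_j$ is
identically $1$.

(C) \emph{Reduction of case} (b) \emph{to case} (a). Put $F_0=f$. Given a
positive $F_{j-1}\in C^{r,\alpha}(\Omb)$, apply (B) in $W_j$ to the function
$F_{j-1}^{\,\xi_j}=\exp(\xi_j\log F_{j-1})$. We get
$\varphi_j\in\Diff^{r+1,\alpha}(\Omb,\Omb)$, fixing $\partial\Om$ pointwise, with
$\det\nabla\varphi_j=F_{j-1}^{\,\xi_j}$ near $\partial\Om$. Define the positive
function $F_j\in C^{r,\alpha}(\Omb)$ by
\begin{equation}\label{step}
(F_j\circ\varphi_j)\det\nabla\varphi_j=F_{j-1}.
\end{equation}
Then $\int_\Om F_j=\int_\Om F_{j-1}$, and
$F_j\circ\varphi_j=F_{j-1}^{\,1-\xi_j}$ near $\partial\Om$. So $F_j=1$ near every
boundary point near which $F_{j-1}=1$ or $\xi_j=1$.

It follows that $F_N=1$ near $\partial\Om$ and $\int_\Om F_N=\meas\Om$. Case (a)
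gives $\varphi_{N+1}$ with $\det\nabla\varphi_{N+1}=F_N$ and $\varphi_{N+1}=\id$
near $\partial\Om$. By \eqref{step} and the chain rule,
$\varphi=\varphi_{N+1}\circ\varphi_N\circ\dots\circ\varphi_1$ satisfies
$\det\nabla\varphi=f$, and it fixes $\partial\Om$ pointwise.
\end{proof}

\begin{thebibliography}{CDK}

\bibitem[AV]{AV} A. Avila, \emph{On the regularization of conservative maps},
Acta Math. \textbf{205} (2010), 5--18.

\bibitem[ASV]{ASV} A. Aviny\'o, J. Sol\`a-Morales and M. Val\`encia, \emph{On
maps with given Jacobians involving the heat equation}, Z. Angew. Math. Phys.
\textbf{54} (2003), 919--936.

\bibitem[CD]{CD} G. Carlier and B. Dacorogna, \emph{R\'esolution du probl\`eme de
Dirichlet pour l'\'equation du Jacobien prescrit via l'\'equation de
Monge-Amp\`ere}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 371--374.

\bibitem[CP]{CP} L.-P. Chaintron and M. Picco, \emph{A Dacorogna-Moser
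construction of transport maps on $\R^d$ with application to geodesics on the
space of couplings}, arXiv:2607.23241 (2026).

\bibitem[CDK]{CDK} G. Csat\'o, B. Dacorogna and O. Kneuss, \emph{The Pullback
Equation for Differential Forms}, Birkh\"auser, 2012.

\bibitem[DK]{DK} B. Dacorogna and O. Kneuss, \emph{A global version of the
Darboux theorem with optimal regularity and Dirichlet condition}, Adv.
Differential Equations \textbf{16} (2011), 325--360.

\bibitem[DM]{DM} B. Dacorogna and J. Moser, \emph{On a partial differential
equation involving the Jacobian determinant}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{7} (1990), 1--26.

\bibitem[KN]{KN} O. Kneuss, \emph{Optimal regularity and control of the support
for the pullback equation}, J. Partial Differ. Equ. \textbf{30} (2017), 317--328.

\bibitem[MO]{MO} J. Moser, \emph{On the volume elements on a manifold}, Trans.
Amer. Math. Soc. \textbf{120} (1965), 286--294.

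\bibitem[RY]{RY} T. Rivi\`ere and D. Ye, \emph{Resolutions of the prescribed
volume form equation}, NoDEA Nonlinear Differential Equations Appl. \textbf{3}
(1996), 323--369.

\bibitem[TE]{TE} P. Teixeira, \emph{Dacorogna-Moser theorem on the Jacobian
determinant equation with control of support}, Discrete Contin. Dyn. Syst.
\textbf{37} (2017), 4071--4089; arXiv:1608.06213.

\bibitem[TE2]{TE2} P. Teixeira, \emph{Addendum to: Dacorogna-Moser theorem on the
Jacobian determinant equation with control of support}, arXiv:1705.01416 (2017).

\end{thebibliography}

\end{document}
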